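\documentclass{amsart}

\def\EE{{\mathcal E}}
\def\E{{\mathbb E}}
\def\X{{\mathcal X}}
\def\var{{\rm Var}}
\def\cov{{\rm Cov}}
\def\supp{{\rm supp}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title{The Spectral Profile Bound via a Change of Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goel, Montenegro and Tetali bounded the $L^{\infty}$ mixing time of a finite Markov chain by an integral of its spectral profile. The known proof derives a Nash-type inequality by truncation and then solves a nonlinear differential inequality. We give a proof that does neither. We run the chain on the clock defined by the integral, differentiate one weighted variance, and bound the derivative by maximizing a quadratic form over a simplex. The argument covers non-reversible chains, improves the constants, and carries over to discrete time.
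\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A Markov chain often leaves small sets much faster than large ones, and a mixing time bound based on the spectral gap alone cannot see this. Lov\'asz and Kannan \cite{LK} and Morris and Peres \cite{MP} exploited the effect by measuring conductance separately at each set size. Goel, Montenegro and Tetali \cite{GMT} replaced conductance by an eigenvalue quantity, the spectral profile. For reversible chains, Kozma \cite{Kozma} showed that their bound is accurate up to a $\log\log$ factor.

The proof in \cite{GMT} adapts Grigor'yan's method for manifolds \cite{Grig} (see also \cite{Coulhon}) and has two main steps. First, a function $u$ is truncated to $(u-c)_+$. The energy, the variance and the support of the truncation are estimated separately, and $c$ is tuned to $u$ to produce a Nash-type inequality. Second, as in \cite{Nash}, this is turned into a nonlinear differential inequality, which is solved by separation of variables in terms of an implicitly defined function. This is the simplest earlier proof we know of. The survey \cite{MT} follows it, and the treatment of general state spaces in \cite{ALPW} relies on the same lemma.

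Here the first step is replaced by the vanishing of a derivative at a maximum, and the second by the product rule. All that we keep of the earlier proof is what the spectral gap bound already requires: the formula for the derivative of the variance, and one use of Cauchy--Schwarz.

Both replacements have precedents. Maximizing a quadratic form over a simplex and inspecting the support of the maximizer is the device of Motzkin and Straus \cite{MS}. In a similar spirit, Carlen and Loss \cite{CL} found that the extremals of the Euclidean Nash inequality have compact support (see also \cite{BDS}). The inequality we obtain is of Wang's super-Poincar\'e type \cite{Wang}, and a link between such inequalities and the spectral profile is recorded in \cite{ALPW}. Using a linear inequality with a moving parameter and an integrating factor is the idea behind Schonbek's Fourier splitting method \cite{Schonbek}. We have not seen these devices used to prove the spectral profile bound.

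The remainder of this section sets up notation and states the theorem. Section~\ref{sec:proof} contains the whole proof. The later sections are extras: Section~\ref{sec:discrete} treats discrete time, and Section~\ref{sec:apps} sharpens the dependence on $\epsilon$.

\subsection{Preliminaries}
Let $K$ be an irreducible Markov kernel on a finite set $\X$ with at least two points. Write $\pi$ for its invariant distribution and $\pi_*=\min_x\pi(x)$. Expectations, variances, covariances, inner products and adjoints all refer to $\pi$. We do not assume $K=K^*$.

The continuous-time chain is $H_t=e^{-t\Delta}$, where $\Delta=I-K$, and we put $h(x,y,t)=H_t(x,y)/\pi(y)$.

\begin{definition}
The $L^\infty$ mixing time is
$$\tau_\infty(\epsilon)=\inf\Big\{t>0:\ \max_{x,y}|h(x,y,t)-1|\le\epsilon\Big\}.$$
\end{definition}

We use the symmetric version of the Dirichlet form,
\begin{equation}\label{eq:form}
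\EE(f,g)=\frac12\sum_{x,y}[f(x)-f(y)]\,[g(x)-g(y)]\,\pi(x)K(x,y).
\end{equation}
On the diagonal it is the usual one: $\EE(f,f)=\langle\Delta f,f\rangle=\langle\Delta^*f,f\rangle$. The spectral gap $\lambda_1$ is the infimum of $\EE(f,f)/\var(f)$ over non-constant $f$. It is positive by irreducibility.

A {\it density} is a function $u\ge0$ with $\E u=1$. An example is $\delta_x=1_{\{x\}}/\pi(x)$, which has variance $1/\pi(x)-1$. Note that $h(x,y,t)=\langle\delta_x,H_t\delta_y\rangle$. Both $H_t$ and $H_t^*$ send densities to densities. So if $u_t$ is either $H_t\delta_x$ or $H_t^*\delta_x$, then $\var(u_t)=\langle u_t,u_t\rangle-1$, and
\begin{equation}\label{eq:var}
\frac{d}{dt}\var(u_t)=-2\,\EE(u_t,u_t).
\end{equation}

\subsection{Statement of the Main Result}

\begin{definition}[\cite{GMT}]
For $r\ge\pi_*$, the {\it spectral profile} is
$$\Lambda(r)=\inf\left\{\frac{\EE(f,f)}{\var(f)}:\ f\ge0\mbox{ non-constant},\ \pi(\supp\,f)\le r\right\}.$$
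\end{definition}

Since $\X$ is finite, $\Lambda$ is a non-increasing step function with finitely many jumps. It is at least $\lambda_1$, and it equals $\lambda_1$ for $r\ge1$, because adding a constant makes any function non-negative.

\begin{theorem}\label{thm:main}
Let $a\ge2$. For $0<\epsilon<1/\pi_*$,
$$\tau_\infty(\epsilon)\le\int_{a\pi_*}^{a/\epsilon}\frac{2\,dv}{v\Lambda(v)}.$$
\end{theorem}

The case $a=4$ is Theorem 1.1 of \cite{GMT}. The integral equals $\int_{\pi_*}^{1/\epsilon}2\,dw/(w\Lambda(aw))$, which is non-decreasing in $a$, so $a=2$ gives the strongest statement. Nothing is lost by the restriction on $\epsilon$. For $\epsilon\ge1/\pi_*$ there is no interval to integrate over, and $\tau_\infty(\epsilon)=0$ because $0\le h\le1/\pi_*$.

\section{Upper Bounds on Mixing Time} \label{sec:bounds}

\subsection{The Spectral Profile Bound} \label{sec:proof}
By definition, $\var(u)\le\EE(u,u)/\Lambda(r)$ for a density $u$ whose support has measure at most $r$. We first bound the amount by which any other density can violate this inequality.

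\begin{lemma}\label{lem:max}
For every density $u$ and every $r\ge\pi_*$,
$$\var(u)-\frac{\EE(u,u)}{\Lambda(r)}\ \le\ \max\Big\{0,\ \frac1r-1\Big\}\ \le\ \frac1r.$$
\end{lemma}

\begin{proof}
The left side is $B(u,u)$, where $B$ is the symmetric bilinear form $\cov-\EE/\Lambda(r)$. The densities form a compact simplex, so we may assume that $u$ maximizes $B(u,u)$. Let $S$ be its support. If $\pi(S)\le r$, then $B(u,u)\le0$.

If $\pi(S)>r$, let $g=1_S/\pi(S)$. Then $u+s(g-u)$ is a density for small $s$ of either sign, so maximality gives $B(u,g-u)=0$. Also $\EE(u,g)\ge0$: only pairs with exactly one point in $S$ contribute to \eqref{eq:form}, and both $u$ and $g$ are larger at that point. Hence
\[
B(u,u)=B(u,g)\le\cov(u,g)=\frac1{\pi(S)}-1<\frac1r-1. \qedhere
\]
\end{proof}

Now fix $a\ge2$ and observe the chain at the times
$$T(r)=\int_{a\pi_*}^{r}\frac{dv}{v\Lambda(v)},\qquad r\ge a\pi_*.$$

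\begin{theorem}\label{thm:L2}
If $u_t$ is $H_t\delta_x$ or $H_t^*\delta_x$, then $\var(u_{T(r)})\le a/r$ for all $r\ge a\pi_*$.
\end{theorem}

\begin{proof}
The function $F(r)=r^2\,\var(u_{T(r)})$ is continuous. Away from the finitely many jumps of $\Lambda$, \eqref{eq:var} and Lemma~\ref{lem:max} give
\begin{equation}\label{eq:key}
F'(r)=2r\left[\var(u_{T(r)})-\frac{\EE(u_{T(r)},u_{T(r)})}{\Lambda(r)}\right]\le2\le a.
\end{equation}
At $r=a\pi_*$ we have $F(r)=r^2\,\var(\delta_x)\le r^2/\pi_*=ar$. Therefore $F(r)\le ar$ for all larger $r$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=T(a/\epsilon)>0$. By Theorem~\ref{thm:L2}, the densities $H_t^*\delta_x$ and $H_t\delta_y$ both have variance at most $\epsilon$. So by Cauchy--Schwarz,
\[
|h(x,y,2t)-1|=|\cov(H_t^*\delta_x,\,H_t\delta_y)|\le\epsilon
\]
for all $x,y$, and thus $\tau_\infty(\epsilon)\le2T(a/\epsilon)$.
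\end{proof}

\begin{remark}
The two simplifications are independent. The truncation estimates of \cite{GMT}, taken at the level $c=1/r$, yield Lemma~\ref{lem:max} with $2/r$ in place of $1/r$, and this suffices in \eqref{eq:key} when $a=4$. Truncation loses a factor of two, but it needs no compactness, which is an advantage on infinite state spaces.
\end{remark}

\subsection{Discrete-Time Walks} \label{sec:discrete}
The same computation gives the discrete-time bound of \cite[Corollary 2.1]{GMT}, which is the case $a=4$ below. We borrow from that paper the idea of interpolating the variance linearly.

\begin{corollary}
Suppose that $\min_xK(x,x)\ge\alpha>0$. Let $a\ge2$ and $0<\epsilon<1/\pi_*$. Then
$$\max_{x,y}\left|\frac{K^{2m}(x,y)}{\pi(y)}-1\right|\le\epsilon
\qquad\mbox{for}\qquad
m=\left\lceil\int_{a\pi_*}^{a/\epsilon}\frac{dv}{\alpha v\Lambda(v)}\right\rceil.$$
\end{corollary}

\begin{proof}
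Let $P$ be $K$ or $K^*$, and put $u_n=P^n\delta_x$. The operator $P-\alpha I$ is $1-\alpha$ times a Markov kernel preserving $\pi$, so $\|u_{n+1}-\alpha u_n\|_2\le(1-\alpha)\|u_n\|_2$. Squaring and expanding gives
$$\var(u_{n+1})-\var(u_n)\le-2\alpha\,\EE(u_n,u_n).$$
Let $J$ be the piecewise linear interpolation of $n\mapsto\var(u_n)$, which is non-increasing, and let $F(r)=r^2J(T(r)/\alpha)$. When $n<T(r)/\alpha<n+1$ and $\Lambda$ is continuous at $r$,
$$F'(r)\le2r\left[\var(u_n)-\frac{\EE(u_n,u_n)}{\Lambda(r)}\right]\le2.$$
As before, $F(r)\le ar$. Taking $r=a/\epsilon$ shows that $\var(u_m)\le\epsilon$. Finally, apply Cauchy--Schwarz to $K^{2m}(x,y)/\pi(y)-1=\cov((K^*)^m\delta_x,\,K^m\delta_y)$.
\end{proof}

\section{Applications} \label{sec:apps}

\subsection{Long-Time Behavior}
As $\epsilon\to0$, the bound of Theorem~\ref{thm:main} grows like $(2/\lambda_1)\log(1/\epsilon)$. The sharper inequality in Lemma~\ref{lem:max} removes the factor two.

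\begin{corollary}\label{cor:sharp}
For $0<\epsilon<1$,
$$\tau_\infty(\epsilon)\le\int_{2\pi_*}^{1}\frac{2\,dv}{v\Lambda(v)}+\frac1{\lambda_1}\log\frac1\epsilon.$$
\end{corollary}

\begin{proof}
Take $a=2$ in the proof of Theorem~\ref{thm:L2}, and note that $2\pi_*\le1$. Lemma~\ref{lem:max} improves \eqref{eq:key} to $F'(r)\le2\max\{0,1-r\}$. Since $F(2\pi_*)\le4\pi_*(1-\pi_*)$, for all $r\ge2\pi_*$ we get
$$F(r)\le4\pi_*(1-\pi_*)+\int_{2\pi_*}^1 2(1-v)\,dv=1.$$
Thus $\var(u_{T(r)})\le1/r^2$, and Cauchy--Schwarz gives $\tau_\infty(\epsilon)\le2T(\epsilon^{-1/2})$. This is the stated bound, because $\Lambda=\lambda_1$ on $[1,\infty)$.
\end{proof}

The coefficient $1/\lambda_1$ is optimal for every reversible chain. Indeed, in that case
$$\sum_x\pi(x)\,[h(x,x,t)-1]={\rm tr}\,H_t-1\ge e^{-\lambda_1t},$$
so $\tau_\infty(\epsilon)\ge\lambda_1^{-1}\log(1/\epsilon)$.

\subsection{The Complete Graph}
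Let $K(x,y)=1/n$ on $n$ points, and let $\epsilon<1$. Here $\EE(f,f)=\var(f)$, so $\Lambda\equiv1$. Also $\max_{x,y}|h(x,y,t)-1|=(n-1)e^{-t}$, so $\tau_\infty(\epsilon)=\log((n-1)/\epsilon)$. The bound of \cite{GMT} is $\log(n^2/\epsilon^2)$, whereas Corollary~\ref{cor:sharp} gives $\log(n^2/(4\epsilon))$. For $n=2$ the corollary is an equality for every $\epsilon<1$.

\end{document}
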